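\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\mathds{1}}
\newcommand{\pr}{\mathds{P}}
\newcommand{\ex}{\mathds{E}}
\newcommand{\R}{\mathds{R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Fleming--Viot couples take turns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kwaśnicki's theorem that two Fleming--Viot particles, driven by a symmetric Hunt process with a finite reference measure, survive forever from almost every initial configuration. The law of the first branching position is read off from a telescoping sum, and non-extinction then follows from Fatou's lemma. Right continuity is the only path regularity required.
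\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

Let $X(t)$ be a Hunt process with state space $D$ and lifetime $\zeta \le \infty$. In the associated Fleming--Viot system of two particles, two independent copies of $X(t)$ run until one of them dies. The survivor then splits in two, the offspring move independently from their common birthplace, and the cycle repeats. If the successive \emph{branching times} $\tau_1, \tau_2, \ldots$ have a finite limit, the construction breaks down, and one speaks of \emph{extinction}. We also count the simultaneous death of both particles as extinction, so that nothing needs to be assumed about this possibility.

The process $X(t)$ is called \emph{self-dual}, or \emph{symmetric}, with reference measure $m$, if its semigroup consists of self-adjoint operators on $L^2(m)$. The purpose of this note is to give an elementary and self-contained proof of the following result.

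\begin{theorem}[Kwaśnicki, Theorem~1.1 in~\cite{k}]
\label{thm:main}
If a Hunt process is self-dual with respect to a finite measure $m$, then its two-particle Fleming--Viot system has extinction probability zero when started:
\begin{enumerate}
\item[(a)] at $(x, y)$, for $(m \times m)$-almost all $(x, y) \in D \times D$;
\item[(b)] at $(x, x)$, for $m$-almost all $x \in D$.
\end{enumerate}
\end{theorem}

\begin{remark}
The model, with any number of Brownian particles in a Euclidean domain, goes back to~\cite{bhim,bhm}. Non-extinction was obtained under regularity conditions on the boundary in~\cite{bbf,gk}, and for two particles in every bounded domain in~\cite{k}. In a recent preprint~\cite{ll}, Lin and Lu construct, for each population size greater than two, a bounded domain in $\R^3$ in which Brownian particles die out with positive probability. The hypotheses of Theorem~\ref{thm:main} cannot simply be dropped either: see Remark~1.3 in~\cite{k} for self-duality, and the Bessel processes of negative dimension in~\cite{bbp} for finiteness of~$m$.
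\end{remark}

\begin{remark}
The central discovery of~\cite{k} is that, when lifetimes are finite, $m$ is stationary for the sequence of branching positions. Two general arguments for this are given there. The first (Lemmas~3.1 and~3.2) computes the resolvent of the pair of particles, applies it to a resolvent approximation of the killing rate, and identifies the limits of both sides. The second (Remark~3.4, attributed to the referee) is a short calculation with the \emph{exit law}, a family of densities of the lifetime which is compatible with the semigroup. The existence of the exit law requires an external result and a further approximation, and it is not proved there.

Our contribution is the telescoping sum~\eqref{eq:telescope}, which replaces these arguments. Its closest relative is the referee's calculation, of which it is a finite-difference counterpart. Since it is an exact identity for every step size, no density has to be constructed and no error has to be estimated. We use no resolvents, generators or spectral theory, and we need neither left limits of paths, nor quasi-left continuity, nor the strong Markov property of $X(t)$.

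The other ingredients are adapted from~\cite{k}: the use of symmetry in the form~\eqref{eq:duality}, the suggestion to exclude simultaneous deaths by comparing total masses, and the reduction of~(a) to~(b). Section~2 of~\cite{k} sketches how non-extinction follows from stationarity and the ergodic theorem; at that point we use Fatou's lemma.
\end{remark}

With no extra work we also recover Corollary~1.4 in~\cite{k}.

\begin{corollary}
\label{cor:all}
In the setting of Theorem~\ref{thm:main}, assume that for all $x \in D$ and $t > 0$ the measure $\pr^x(X(t) \in \cdot\,)$ on $D$ is absolutely continuous with respect to $m$. Then the extinction probability is zero for all starting points $(x, y) \in D \times D$.
\end{corollary}

Section~\ref{sec:idea}, which is not needed later, shows where the telescoping sum comes from. The proof itself consists of one lemma about a single branching, in Section~\ref{sec:one}, and its iteration, in Section~\ref{sec:many}.

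\section{IDEA OF THE PROOF}
\label{sec:idea}

Take a discrete-time Markov chain on a finite set, with an almost surely finite lifetime, whose substochastic transition matrix $P$ is self-adjoint on $L^2(m)$ for a probability measure $m$. Place two particles at a common point with law $m$, and let them \emph{take turns}: one makes a step while the other waits, and then they swap roles.

After $n$ turns, the waiting particle has made $i$ steps and the one about to move has made $j$ steps, where $i + j = n$. The probability that the next turn brings the first death, and that it leaves the survivor in a set $A$, equals
\[
 \langle P^i \ind_A, P^j \ind - P^{j + 1} \ind \rangle = \langle \ind_A, P^n \ind \rangle - \langle \ind_A, P^{n + 1} \ind \rangle ,
\]
with inner products in $L^2(m)$. The sum over $n \ge 0$ telescopes to $m(A)$. Hence the survivor again has law $m$, and every cycle is distributed like the first one. Identically distributed positive waiting times cannot tend to zero, and in continuous time this is what prevents extinction.

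To carry the calculation over to continuous time, we use steps of length $\eps$. If a particle dies in its $k$th step, then its partner has made $k$ or $k - 1$ steps, depending on who moved first. These two cases supply the terms with odd and even $n$, respectively. Replacing $k - 1$ by $k + 1$ preserves parity, so the sum still telescopes, and only the term with $n = 0$ is lost. The advantage is that the survivor is now always observed after the death, so that right continuity is enough to let $\eps \to 0$.

\section{WISH YOU WERE HERE}
\label{sec:one}

Here we find the law of the survivor's position after one cycle. We normalise $m$ to have mass one. As usual, $D$ is a separable metric space, $X(t) \in D$ for $t < \zeta$, and $X(t)$ is the cemetery point $\partial$ for $\zeta \le t \le \infty$. All functions on $D$, the constant $\ind$ included, take the value zero at $\partial$. We write $\pr^x$ and $\pr^\mu$ for the laws of the process with initial point $x$ and initial distribution $\mu$, and we put $P_t f(x) = \ex^x f(X(t))$.

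Apart from the simple Markov property, we use two facts about the process. First, $\zeta > 0$ and the paths are right-continuous. Second, by self-duality,
\begin{equation}
\label{eq:duality}
 \langle P_s f, P_t g \rangle = \langle f, P_{s + t} g \rangle
\end{equation}
for $s, t \ge 0$ and bounded Borel $f, g$, where $\langle f, g \rangle = \int_D f g \, dm$.

Under $\pr^{x, y}$, let $X(t)$ and $Y(t)$ be independent copies of the process, started at $x$ and $y$, with lifetimes $\zeta^X$ and $\zeta^Y$. Set $\pr^\delta = \int_D \pr^{x, x} \, m(dx)$. The time of the first death and the position of the survivor are
\[
 \sigma = \min\{\zeta^X, \zeta^Y\} , \qquad
 Z = \begin{cases}
  X(\zeta^Y) & \text{if } \zeta^Y < \zeta^X , \\
  Y(\zeta^X) & \text{if } \zeta^X < \zeta^Y , \\
  \partial & \text{otherwise.}
 \end{cases}
\]
We call the event $\{\zeta^X = \zeta^Y < \infty\} = \{\sigma < \infty, \, Z = \partial\}$ a \emph{tie}.

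\begin{lemma}
\label{lem:key}
For every Borel set $A \subseteq D$,
\begin{equation}
\label{eq:key}
 \pr^\delta(Z \in A) = \int_A \pr^x(\zeta < \infty) \, m(dx) \le m(A) .
\end{equation}
Moreover, a tie has probability zero under $\pr^\delta$.
\end{lemma}

\begin{proof}
Fix a bounded continuous function $f$ on $D$, and let $\ph(t) = \langle f, P_t \ind \rangle$. By independence under $\pr^{x, x}$ and by~\eqref{eq:duality},
\begin{equation}
\label{eq:sum}
 \ex^\delta \bigl(f(X(s)) ; \, \zeta^Y > t\bigr) = \langle P_s f, P_t \ind \rangle = \ph(s + t) .
\end{equation}
For $\eps > 0$, round $\zeta^Y$ up to $T = \eps \lceil \zeta^Y / \eps \rceil \in \{\eps, 2 \eps, \ldots, \infty\}$. Since $T = k \eps$ means that $(k - 1) \eps < \zeta^Y \le k \eps$, formula~\eqref{eq:sum} gives
\begin{align*}
 \ex^\delta \bigl(f(X(T)) ; \, T = k \eps\bigr) & = \ph((2 k - 1) \eps) - \ph(2 k \eps) , \\
 \ex^\delta \bigl(f(X(T + \eps)) ; \, T = k \eps\bigr) & = \ph(2 k \eps) - \ph((2 k + 1) \eps) .
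\end{align*}
Add these two lines and sum over $k \ge 1$. As $f(X(\infty)) = 0$, the result is
\begin{equation}
\label{eq:telescope}
\begin{aligned}
 \ex^\delta \bigl(f(X(T)) + f(X(T + \eps))\bigr) & = \ph(\eps) - \lim_{t \to \infty} \ph(t) \\
 & = \int_D f(x) \, \pr^x(\eps < \zeta < \infty) \, m(dx) .
\end{aligned}
\end{equation}
Now let $\eps \to 0$. Both $T$ and $T + \eps$ lie between $\zeta^Y$ and $\zeta^Y + 2 \eps$, and $t \mapsto f(X(t))$ is bounded and right-continuous. By dominated convergence,
\[
 2 \, \ex^\delta f(X(\zeta^Y)) = \int_D f(x) \, \pr^x(\zeta < \infty) \, m(dx) .
\]
The left-hand side equals $\ex^\delta f(Z)$, because $f(Z) = f(X(\zeta^Y)) + f(Y(\zeta^X))$ and the two particles are exchangeable. Integrals of bounded continuous functions determine a finite Borel measure on $D$, and so~\eqref{eq:key} follows.

For the last claim, use~\eqref{eq:sum} with $f = \ind$ and $s = t$ to get $\pr^\delta(\sigma > t) = \pr^m(\zeta > 2 t)$. Together with~\eqref{eq:key}, this yields
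\[
 \pr^\delta(\sigma < \infty) = \pr^m(\zeta < \infty) = \pr^\delta(Z \in D) .
\]
It remains to note that $\{\sigma < \infty\}$ is the disjoint union of $\{Z \in D\}$ and the tie.
\end{proof}

\section{THE SHOW MUST GO ON}
\label{sec:many}

Extinction depends only on the lengths $\sigma_n$ of the cycles and on the branching positions $Z_n$, which are generated as follows. The pair $(\sigma_1, Z_1)$ is a copy of $(\sigma, Z)$ for the given initial configuration. Conditionally on the first $n$ cycles, if $Z_n = x \in D$, then $(\sigma_{n + 1}, Z_{n + 1})$ has the law of $(\sigma, Z)$ under $\pr^{x, x}$. If $Z_n = \partial$, we put $\sigma_{n + 1} = 0$ and $Z_{n + 1} = \partial$. Let
\[
 \tau_\infty = \sigma_1 + \sigma_2 + \ldots
\]
If the sequence $Z_n$ reaches $\partial$, then in the cycle in which this first happens either both particles live forever, and $\tau_\infty = \infty$, or there is a tie, and $\tau_\infty < \infty$. Thus extinction, as defined in the introduction, is precisely the event $\{\tau_\infty < \infty\}$.

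We write $\bar\pr^{x, y}$ for the law of the system started at $(x, y)$, and $\bar\pr^{\mu \times \nu}$ when the two starting points are independent with laws $\mu$ and $\nu$. Under $\bar\pr^\delta = \int_D \bar\pr^{x, x} \, m(dx)$, both particles start at a point $Z_0$ with law $m$. We deal with the diagonal first.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We claim that for every $n \ge 0$ the law of $Z_n$ under $\bar\pr^\delta$, restricted to $D$, is at most $m$. This is true for $n = 0$. If it is true for some $n$, then for every Borel set $B$,
\begin{equation}
\label{eq:cycle}
\begin{aligned}
 \bar\pr^\delta\bigl(Z_n \in D , \, (\sigma_{n + 1}, Z_{n + 1}) \in B\bigr)
 & = \int_D \pr^{x, x}\bigl((\sigma, Z) \in B\bigr) \, \bar\pr^\delta(Z_n \in dx) \\
 & \le \pr^\delta\bigl((\sigma, Z) \in B\bigr) .
\end{aligned}
\end{equation}
In particular, $\bar\pr^\delta(Z_{n + 1} \in A) \le \pr^\delta(Z \in A) \le m(A)$ for Borel $A \subseteq D$, by Lemma~\ref{lem:key}. So the claim and~\eqref{eq:cycle} hold for all $n$.

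By~\eqref{eq:cycle} and the second part of Lemma~\ref{lem:key}, almost surely no cycle ends in a tie. Hence, almost surely on $\{\tau_\infty < \infty\}$, all $Z_n$ belong to $D$ and $\sigma_n \to 0$. For each $t > 0$, Fatou's lemma and~\eqref{eq:cycle} now give
\[
 \bar\pr^\delta(\tau_\infty < \infty) \le \liminf_{n \to \infty} \bar\pr^\delta(Z_n \in D , \, \sigma_{n + 1} \le t) \le \pr^\delta(\sigma \le t) .
\]
Since $\sigma > 0$, the right-hand side tends to zero as $t \to 0$. Therefore $\bar\pr^{x, x}(\tau_\infty < \infty) = 0$ for $m$-almost all $x$.
\end{proof}

To leave the diagonal, we only need to check that the first cycle ends neither in a tie nor at an exceptional point.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:all}]
Call a probability measure $\mu$ on $D$ \emph{admissible} if $\pr^\mu(X(t) \in A) = 0$ for all $t > 0$ and all Borel $A \subseteq D$ with $m(A) = 0$. The measure $m$ is admissible, since $\pr^m(X(t) \in A) = \langle \ind_A, P_t \ind \rangle \le m(A)$ by~\eqref{eq:duality}. Under the hypothesis of Corollary~\ref{cor:all}, so is every point mass. It is thus enough to prove that $\bar\pr^{\mu \times \nu}(\tau_\infty < \infty) = 0$ for admissible $\mu$ and $\nu$.

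By part~(b), there is a Borel set $N \subseteq D$ such that $m(N) = 0$ and $\bar\pr^{x, x}(\tau_\infty < \infty) = 0$ for $x \in D \setminus N$. For such $x$ and for $0 < t < \infty$, we have
\[
 \pr^x(\zeta = t)^2 = \pr^{x, x}(\zeta^X = \zeta^Y = t) = 0 ,
\]
because a tie entails extinction. As $\pr^\mu(X(t) \in N) = 0$, the Markov property at time $t$ shows that $\pr^\mu(\zeta = 2 t) = 0$. In other words, under $\pr^\mu$ the lifetime has no finite atoms.

Let $X(t)$ and $Y(t)$ be the particles of the first cycle. They are independent, with laws $\pr^\mu$ and $\pr^\nu$. Conditioning on $\zeta^Y$, we see that the events $\{\zeta^X = \zeta^Y < \infty\}$ and $\{X(\zeta^Y) \in N\}$ are null; conditioning on $\zeta^X$, that $\{Y(\zeta^X) \in N\}$ is null. Thus, almost surely, either $\sigma_1 = \infty$, or the system restarts from $(Z_1, Z_1)$ with $Z_1 \in D \setminus N$. In both cases $\tau_\infty = \infty$ almost surely.
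\end{proof}

\end{document}
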